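\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\mnn}{\mathcal{M}_{nn}}
\newcommand{\mf}{\mathcal{M}_{front}}
\newcommand{\prob}{\mathcal{P}}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}

\title{Sampling Monotone Biased Permutations in Nearly Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a biased permutation of $1,\dots,n$, two neighboring elements $i<j$ are in
order with conditional probability $p_{i,j}\ge 1/2$. Fill conjectured that the
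nearest neighbor transposition chain samples this distribution efficiently when
the $p_{i,j}$ are monotone, and Greaves and Zhu recently proved his bound on
the spectral gap. That chain, however, needs order $n^3\log n$ steps even in
the absence of bias. We show that $O(n^2\log n)$ nearest neighbor moves suffice
for every monotone or weakly monotone set of biases, with a constant that does
not depend on the biases. This is optimal up to the logarithm, and it remains
true under any precedence constraints consistent with the sorted order. The
sampler is a Metropolis version of the move-to-front rule. Each of its steps
contracts relative entropy by the factor $1-1/n$, which is best possible, and
it mixes from every start within $(1+o(1))\,n\ln n$ steps, so the unbiased case
is asymptotically the slowest. The proof shows that weak monotonicity is a
convexity condition. We construct a body cut into simplices whose volumes are
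proportional to the probabilities of the permutations, and we prove that weak
monotonicity makes this body convex.
\end{abstract}

\section{Introduction}

Random rankings and lists are often described by pairwise preferences. Given
probabilities ${\bf P}=\{p_{i,j}\}$ with $p_{j,i}=1-p_{i,j}$, a \emph{biased
permutation} is a list $\sigma$ of $1,\dots,n$ drawn with probability
proportional to $\prod_{k<l}p_{\sigma(k),\sigma(l)}$. The usual way to generate
one is to run the nearest neighbor chain $\mnn$, which picks two adjacent
elements $i,j$ at random and places $i$ first with probability $p_{i,j}$.
Wilson~\cite{wilson} proved that $\mnn$ mixes in $\Theta(n^3\log n)$ steps when
there is no bias, and Benjamini et al.~\cite{BBHM} proved that a fixed constant
bias lowers this to $\Theta(n^2)$.

Motivated by the Move-Ahead-One rule for self-organizing lists,
Fill~\cite{fill} singled out the \emph{monotone} sets ${\bf P}$. In these,
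$p_{i,j}\ge1/2$ for $i<j$, and $p_{i,j}$ does not decrease when $i$ is lowered
or $j$ is raised. He conjectured that the unbiased chain has the smallest
spectral gap in this class. Bhakta, Miracle, Randall and Streib~\cite{BMRS}
showed that the condition $p_{i,j}\ge1/2$ alone permits exponentially slow
mixing. They also proved rapid mixing for two families that are \emph{weakly
monotone}, meaning monotone in at least one of the two indices. Further
families were treated in~\cite{HW,MS,MSS}, and Gheissari, Lee and
Vigoda~\cite{GLV} handled all biases bounded away from $1/2$. Greaves and
Zhu~\cite{GZ} then proved Fill's conjecture (see also~\cite{JM}). Their theorem
gives a sampler for monotone ${\bf P}$ that takes $O(n^4\log n)$ steps from the
sorted list.

This leaves open the true cost of sampling. By Wilson's lower bound, no
analysis of $\mnn$ can give a general bound below $n^3\log n$, although any
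permutation can be reached with $\binom n2$ adjacent transpositions. For the
uniform distribution on the linear extensions of a partial order, which is the
case $p_{i,j}\in\{1/2,1\}$, the $O(n^3\log n)$ bound of Bubley and
Dyer~\cite{BD} stood for over twenty-five years. Wang~\cite{wang} very recently
improved it to $O(n^2\log n)$ by analyzing the random-to-random chain of Ayyer,
Schilling and Thi\'ery~\cite{AST}. His theorem is the earlier result closest to
ours, and we claim nothing new about the running time in that case. We know of
no earlier subcubic sampler for Fill's class.

\vskip.1in
\underbar{\bf Our results:} \
We give a sampler that runs in time $O(n^2\log(n/\epsilon))$, with total
variation error $\epsilon$, for every weakly monotone ${\bf P}$
(Theorem~\ref{thm:sampling}). The $p_{i,j}$ may be arbitrarily close to $1/2$
or to $1$. The permutation may also be conditioned to extend any partial order
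consistent with $1,\dots,n$. The theorem therefore covers all of Fill's class,
the two families for which $\mnn$ is analyzed in~\cite{BMRS}, linear
extensions, and biased linear extensions. Order $n^2$ adjacent transpositions
are necessary, and when precedence constraints are allowed, order $n^2$ time is
necessary for any algorithm.

The sampler uses the same transpositions as $\mnn$, but accepts them by the
Metropolis rule and performs them in sweeps. One step of the chain $\mf$ picks
a random position and sweeps from there to the front of the list. We prove that
each step multiplies the relative entropy to the target by at most $1-1/n$
(Theorem~\ref{thm:entropy}), a constant that cannot be improved for any $n$. We
also prove that the mixing time from the worst start satisfies
\[
 \tau(\epsilon)\le n\ln n+2n\ln\ln n+O(n\ln(1/\epsilon))
\]
uniformly in the biases (Theorem~\ref{thm:mixing}). Without bias, $\mf$ is the
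random-to-top shuffle, which needs $n\ln n-O(n)$ steps~\cite{AD}. So the
principle behind Fill's conjecture, that the unbiased case is the slowest,
holds for $\mf$ at the level of the leading term of the mixing time.

These results rest on a geometric explanation of the monotonicity condition. We
attach to ${\bf P}$ a body $K\subseteq[0,1]^n$, cut into simplices whose
volumes are proportional to the probabilities of the permutations. When
$1/2<p_{i,j}<1$ for all $i<j$, this body is convex if and only if ${\bf P}$ is
monotone in its first index (Theorem~\ref{thm:polytope}).

\vskip.1in
\underbar{\bf Techniques:} \
Linear extensions correspond to congruent simplices in Stanley's order
polytope~\cite{stanley}, whose convexity has been used for sampling since the
work of Dyer, Frieze and Kannan~\cite{DFK} and of Karzanov and
Khachiyan~\cite{KK}. A bias turns the uniform density on this polytope into a
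step function, which is not log-concave. We remove the steps by a piecewise
linear change of variables. Each element measures its distance from the front
with its own ruler, whose scale changes whenever it passes a larger element.
Monotonicity lets us write each ruler as an average of truncations of the next
one, and this yields convexity.

We then transport an arbitrary distribution to the uniform distribution on $K$
by the triangular map of Knothe and Rosenblatt~\cite{knothe,rosenblatt}. The
idea of splitting its Jacobian into one factor per coordinate goes back to
Knothe and to Gromov's proof of the isoperimetric inequality~\cite{gromov}.
Ascolani, Lavenant and Zanella~\cite{ALZ} used it to prove entropy contraction
for Gibbs samplers with strongly log-concave targets. What connects it to $\mf$
is that the inverses of the linear pieces of our change of variables form a
submartingale along a reversed sweep. The Jacobian factors therefore telescope,
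and the convexity of $K$ bounds the boundary terms. To treat arbitrary starting
states, we combine this with an entropy version of the coupon collector
argument of Aldous and Diaconis~\cite{AD}.

The sweeps themselves have been studied in special cases. Diaconis and
Ram~\cite{DR} analyzed Metropolis sweeps for constant bias using Hecke
algebras. For unbiased linear extensions, $\mf$ is a promotion chain of Ayyer,
Klee and Schilling~\cite{AKS}. The way a blocked element passes its motion on
to the blocker is also the mechanism of event-chain Monte Carlo~\cite{BKW}.

\section{Preliminaries}\label{sec:prelim}

We write a permutation of $[n]$ as a list
$\sigma=(\sigma(1),\dots,\sigma(n))$ whose front is position $1$. The following
terms are those of~\cite{BMRS}.

\begin{definition}
Suppose that $p_{i,j}\ge1/2$ for all $i<j$, and consider the conditions
\[
 \text{\rm(a)}\quad p_{i,j}\ge p_{i+1,j}\ \text{ for } i+1<j,
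 \qquad\qquad
 \text{\rm(b)}\quad p_{i,j}\le p_{i,j+1}\ \text{ for } i<j<n .
\]
The set ${\bf P}$ is \emph{weakly monotone} if at least one of them holds, and
\emph{monotone} if both hold.
\end{definition}

It is convenient to use the odds $q_{i,j}=p_{j,i}/p_{i,j}$ and to record hard
constraints separately. An \emph{instance} consists of numbers
$q_{i,j}\in(0,1]$ for $i<j$, together with a strict partial order $\prec$ on
$[n]$ such that $i\prec j$ implies $i<j$. Let $\Omega$ be the set of lists in
which $i$ precedes $j$ whenever $i\prec j$. For $\sigma\in\Omega$ put
\[
 w_i(\sigma)=\prod_{j>i:\ j\text{ precedes }i}q_{i,j},\qquad
 w(\sigma)=\prod_{i=1}^n w_i(\sigma),\qquad
 \pi(\sigma)=\frac{w(\sigma)}{Z},
\]
where $Z=\sum_{\sigma\in\Omega}w(\sigma)$. The sorted list has weight $1$, so
$1\le Z\le n!$. We call the instance \emph{admissible} if
\begin{equation}\label{eq:adm}
 q_{i,l}\le q_{j,l}\qquad\text{for all } i<j<l .
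\end{equation}
The restriction of an admissible instance to a subset of the elements is again
admissible.

Every weakly monotone ${\bf P}$, with or without precedence constraints of this
kind, reduces to an admissible instance. Condition (a) is exactly
\eqref{eq:adm}. If some $q_{i,j}$ are zero, we add the relations $i\prec j$ for
those pairs, take the transitive closure, and replace the zeros by one positive
number that is at most $1$ and at most all the other odds. This preserves both
the distribution and \eqref{eq:adm}. Condition (b) turns into (a) if we reverse
the list and rename each $i$ as $n+1-i$.

For $1\le k<n$, the \emph{Metropolis move} $M_k$ examines $a=\sigma(k)$ and
$b=\sigma(k+1)$. If $a>b$ it swaps them. If $a\prec b$ it does nothing.
Otherwise it swaps them with probability $q_{a,b}$. We also write $M_k$ for the
transition matrix of this move on $\Omega$. It is reversible with respect to
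$\pi$.

\vspace{.1in}\noindent{\bf The Move-to-Front Markov chain $\mf$}

\vspace{.05in}\noindent{\tt From any list in $\Omega$, repeat:
\begin{itemize}
\item Choose a position $k\in[n]$ uniformly at random.
\item Apply the moves $M_{k-1},M_{k-2},\dots,M_1$ in this order.
\end{itemize}}

\noindent
Informally, the chosen element travels toward the front until a smaller element
refuses to let it pass, and that element then travels on in its place. Define
\[
 A_k=M_{k-1}\cdots M_1,\qquad B_k=M_1\cdots M_{k-1},\qquad A_1=B_1=I .
\]
The transition matrix of $\mf$ is $\prob=\frac1n\sum_kA_k$, and $\pi\prob=\pi$.
The reversibility of the moves gives
\begin{equation}\label{eq:reverse}
 w(\sigma)A_k(\sigma,\rho)=w(\rho)B_k(\rho,\sigma)
 \qquad\text{for all }\sigma,\rho\in\Omega .
\end{equation}
Matrices act on functions by $(Bh)(\rho)=\sum_\sigma B(\rho,\sigma)h(\sigma)$.

\subsection{Relative entropy and convergence rates}

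The total variation distance is
$\|\nu-\pi\|_{tv}=\frac12\sum_\sigma|\nu(\sigma)-\pi(\sigma)|$. The mixing time
$\tau(\epsilon)$ is the least $t$ such that
$\|\prob^t(\sigma,\cdot)-\pi\|_{tv}\le\epsilon$ for all $\sigma\in\Omega$. The
relative entropy is
$\KL{\nu}{\pi}=\sum_\sigma\nu(\sigma)\ln(\nu(\sigma)/\pi(\sigma))$. We use two
standard facts about it. Pinsker's inequality states that
$\|\nu-\pi\|_{tv}^2\le\frac12\KL{\nu}{\pi}$. The data processing inequality
states that $\KL{\nu Q}{\pi Q}\le\KL{\nu}{\pi}$ for every stochastic matrix
$Q$.

\section{A Polytope for Biased Permutations}\label{sec:polytope}

Fix an instance, not yet assumed admissible. Its order polytope is
\[
 \ord=\{x\in[0,1]^n:\ x_i\le x_j\text{ whenever }i\prec j\}.
\]
It is the union, over $\sigma\in\Omega$, of the closures of the disjoint open
simplices
\[
 C_\sigma=\{x:\ 0<x_{\sigma(1)}<\dots<x_{\sigma(n)}<1\},
\]
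each of volume $1/n!$. We think of $x_i$ as the location of element $i$.

For $x\in[0,\infty)^n$, with the convention $x_{n+1}=1$, define
\[
 W_i(z)=\prod_{i<l\le n:\ x_l<z}q_{i,l},\qquad
 L_{i,j}(x)=\int_0^{x_j}W_i(z)\,dz
 \qquad(i\in[n],\ i\le j\le n+1).
\]
Thus $L_{i,j}$ is the location of $j$ as measured by the ruler of $i$. Set
\[
 \varphi(x)=\big(L_{1,1}(x),\dots,L_{n,n}(x)\big),\qquad K=\varphi(\ord).
\]
The coordinate $\varphi_i$ depends only on $x_i,\dots,x_n$. For fixed
$x_{i+1},\dots,x_n$ it is an increasing bijection of $[0,\infty)$ in the
variable $x_i$, because $W_i$ is bounded away from zero. Hence $\varphi$ is a
bijection of $[0,\infty)^n$.

On the closure of $C_\sigma$, the map $\varphi$ agrees with a linear map
$\Phi^\sigma:\R^n\to\R^n$. If $j_1,\dots,j_r$ are the elements larger than $i$
that precede $i$ in $\sigma$, listed from the front, then
\begin{equation}\label{eq:Phi}
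 \Phi^\sigma_i(x)=x_{j_1}+q_{i,j_1}(x_{j_2}-x_{j_1})+\dots+
 q_{i,j_1}\cdots q_{i,j_r}\,(x_i-x_{j_r}),
\end{equation}
and $\Phi_i^\sigma(x)=x_i$ if $r=0$. So $\Phi^\sigma$ is triangular with
diagonal entries $w_i(\sigma)$.

For example, take $n=2$ with no constraint. Then $K$ is the trapezoid
$0\le y_2\le1$, $0\le y_1\le y_2+q_{1,2}(1-y_2)$, and the line $y_1=y_2$ cuts
it into triangles of areas $1/2$ and $q_{1,2}/2$.

\begin{theorem}\label{thm:polytope}
For every instance, the simplices $\varphi(C_\sigma)$, $\sigma\in\Omega$, are
disjoint, have volumes $w(\sigma)/n!$, and have closures whose union is $K$. In
particular $\vol K=Z/n!$. Moreover:
\begin{enumerate}
\item If the instance is admissible, then $K$ is a convex polytope.
\item If $\prec$ is empty, all $q_{i,j}<1$, and $K$ is convex, then the
instance is admissible.
\end{enumerate}
\end{theorem}

The main point is the following lemma. Write
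$\ell_{i,j}=L_{i,j}\circ\varphi^{-1}$.

\begin{lemma}\label{lem:concave}
For an admissible instance, every $\ell_{i,j}$ is concave on $[0,\infty)^n$.
\end{lemma}

\begin{proof}
We use downward induction on $i$. Since $\ell_{i,i}(y)=y_i$ and
$\ell_{n,n+1}=1$, we may assume $i<n$ and $j>i$. Choose a random set
$S\subseteq\{i+1,\dots,n\}$ by including elements independently, $i+1$ with
probability $1-q_{i,i+1}$ and each $l>i+1$ with probability
$1-q_{i,l}/q_{i+1,l}$. These are probabilities by \eqref{eq:adm}, and they do
not depend on $x$. Comparing the products that define $W_i$ and $W_{i+1}$ gives
\[
 W_i(z)=W_{i+1}(z)\,\Pr[\,z\le x_l\text{ for all }l\in S\,].
\]
Integrate over $0\le z\le x_j$. As $s\mapsto\int_0^sW_{i+1}$ is increasing, we
obtain
\[
 L_{i,j}(x)=\E\int_0^{\min_{l\in S\cup\{j\}}x_l}W_{i+1}(z)\,dz
 =\E\min_{l\in S\cup\{j\}}L_{i+1,l}(x).
\]
So $\ell_{i,j}$ is an average of minima of the concave functions
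$\ell_{i+1,l}$, and it is concave.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polytope}]
The first assertion holds because $\varphi$ is injective and
$\det\Phi^\sigma=w(\sigma)$. For $i<j\le n+1$, the inequality $x_i\le x_j$ is
equivalent to $L_{i,i}(x)\le L_{i,j}(x)$. Therefore
\begin{equation}\label{eq:K}
 K=\{y\in[0,\infty)^n:\ y_i\le\ell_{i,j}(y)
 \text{ whenever } i\prec j\text{ or }j=n+1\}.
\end{equation}
In the admissible case this set is convex by Lemma~\ref{lem:concave}. Being a
finite union of simplices, it is a polytope.

For the converse, fix $i<j<l$ and intersect $K$ with the subspace where all
other coordinates vanish. We have $y_m=0$ exactly when $x_m=0$, and an element
located at $0$ only multiplies the rulers by constants. The section is thus a
coordinatewise rescaling of the body of the instance on $\{i,j,l\}$. So it is
enough to treat $n=3$, where convexity of $K$ forces the upper boundary
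$\ell_{1,4}(y_2,y_3)$ to be concave on the projection of $K$. Let
$\mu=\min(x_2,x_3)$. Then $y_3=x_3$ and $y_2=q_{2,3}x_2+(1-q_{2,3})\mu$, so
$\mu=\min(y_2,y_3)$ as well. Direct integration gives
\[
 L_{1,4}=q_{1,2}q_{1,3}+(1-q_{1,2})q_{1,3}\,x_2+q_{1,2}(1-q_{1,3})\,x_3
 +(1-q_{1,2})(1-q_{1,3})\,\mu .
\]
Substituting for $x_2$ and $x_3$, we find that $\ell_{1,4}$ is an affine
function plus
\[
 (1-q_{1,2})\Big(1-\frac{q_{1,3}}{q_{2,3}}\Big)\min(y_2,y_3).
\]
The line $y_2=y_3$ meets the interior of the projection, so the coefficient
must be nonnegative. Since $q_{1,2}<1$, this means $q_{1,3}\le q_{2,3}$.
\end{proof}

We next relate $K$ to the Metropolis moves. For $\sigma\in\Omega$ and
$y\in\R^n$ let
\[
 u^\sigma(y)=(\Phi^\sigma)^{-1}y,\qquad U_k(\sigma,y)=u^\sigma_{\sigma(k)}(y).
\]
If $y\in\varphi(C_\sigma)$, then $U_k(\sigma,y)$ is the location of the $k$th
element of the list, so these numbers increase with $k$ and lie in $[0,1]$. For
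other $y\in K$ they need not increase. The next lemma shows that they still
increase on average along a sweep from front to back.

\begin{lemma}\label{lem:submartingale}
Consider an admissible instance and let $\sigma\in\Omega$.
\begin{enumerate}
\item If $\sigma(k)=i$, then $U_k(\sigma,y)-y_i/w_i(\sigma)$ depends on $y$
only through $y_{i+1},\dots,y_n$.
\item For all $y\in K$, we have $U_1(\sigma,y)\ge0$ and $U_n(\sigma,y)\le1$.
\item For all $y\in K$ and $k<n$, we have
$U_k(\sigma,y)\le\sum_{\rho}M_k(\sigma,\rho)\,U_{k+1}(\rho,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from the triangular form of $\Phi^\sigma$. By \eqref{eq:Phi},
$U_1(\sigma,y)=y_{\sigma(1)}$, which is nonnegative on $K$.

Now let $i=\sigma(k)$, and suppose either that $k<n$ and
$i\prec j=\sigma(k+1)$, or that $k=n$ and $j=n+1$. Put $u^\sigma_{n+1}=1$. For
$x\in C_\sigma$ no element is located between $x_i$ and $x_j$, so $W_i$ equals
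$w_i(\sigma)$ on that interval. Hence
\[
 \ell_{i,j}(y)-y_i=w_i(\sigma)\big(u^\sigma_j(y)-u^\sigma_i(y)\big)
 \qquad\text{for }y\in\varphi(C_\sigma).
\]
The left side is concave, the right side is affine, and they agree on a
nonempty open set. So the left side is at most the right side on all of
$[0,\infty)^n$. By \eqref{eq:K} the left side is nonnegative on $K$, and thus
$u_i^\sigma(y)\le u_j^\sigma(y)$ for $y\in K$. This completes part 2, and it
proves part 3 when $\sigma(k)\prec\sigma(k+1)$.

For a given $k<n$, the remaining lists come in pairs $\sigma,\sigma'\in\Omega$.
Here $\sigma$ has incomparable elements $i<j$ in positions $k,k+1$, and
$\sigma'$ has them swapped. The rows of $\Phi^\sigma$ and $\Phi^{\sigma'}$ with
index larger than $i$ coincide, so $u^\sigma_l=u^{\sigma'}_l$ for all $l>i$. By
\eqref{eq:Phi}, there is a linear form $c$ in $x_{i+1},\dots,x_n$ such that
\[
 \Phi^\sigma_i(x)=c+w_i(\sigma)\,x_i,\qquad
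 \Phi^{\sigma'}_i(x)=c+w_i(\sigma)\big(x_j+q_{i,j}(x_i-x_j)\big).
\]
The first expression at $x=u^\sigma(y)$ and the second at $x=u^{\sigma'}(y)$
are both equal to $y_i$. It follows that
\[
 u^\sigma_i=q_{i,j}\,u^{\sigma'}_i+(1-q_{i,j})\,u^\sigma_j,
 \qquad u_j^{\sigma'}=u_j^\sigma .
\]
In terms of positions, these identities read
\[
 U_k(\sigma,y)=q_{i,j}U_{k+1}(\sigma',y)+(1-q_{i,j})U_{k+1}(\sigma,y),
 \qquad U_k(\sigma',y)=U_{k+1}(\sigma,y).
\]
They give part 3, with equality, for $\sigma$ and for $\sigma'$.
\end{proof}

\section{Entropy Contraction for $\mf$}\label{sec:entropy}

We can now state the central estimate.

\begin{theorem}\label{thm:entropy}
For every admissible instance and every distribution $\nu$ on $\Omega$,
\[
 \KL{\nu\prob}{\pi}\le\Big(1-\frac1n\Big)\KL{\nu}{\pi}.
\]
\end{theorem}

To prove it, we bound the density $\nu/\pi$ by a product of $n$ factors, one
for each position, whose average along a reversed sweep is at most $1$. The
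factors come from the classical triangular map of Lemma~\ref{lem:knothe}, whose
construction we postpone to Section~\ref{sec:knothe}.

\begin{lemma}\label{lem:factor}
Consider an admissible instance and a strictly positive distribution $\nu$ on
$\Omega$. There are functions $h_1,\dots,h_n:\Omega\to(0,\infty)$ such that,
everywhere on $\Omega$,
\[
 \prod_{k=1}^nh_k\ \ge\ \frac{\nu}{\pi}
 \qquad\text{and}\qquad
 \frac1n\sum_{k=1}^nB_kh_k\ \le\ 1 .
\]
\end{lemma}

\begin{proof}
Let $g$ be the probability density on $\ord$ that equals $n!\,\nu(\sigma)$ on
$C_\sigma$, and equals $1$ on the null set that remains. The body $K$ is convex
by Theorem~\ref{thm:polytope}. So Lemma~\ref{lem:knothe} gives a map
$Y:\ord\to K$ in which $Y_i$ depends only on $x_i,\dots,x_n$. Its diagonal
derivatives $b_i=\partial Y_i/\partial x_i$ are positive and satisfy
\[
 \prod_{i=1}^nb_i(x)=g(x)\vol K=\nu(\sigma)Z\qquad\text{for }x\in C_\sigma .
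\]
Define
\[
 h_k(\sigma)=n!\int_{C_\sigma}
 \frac{b_{\sigma(k)}(x)}{w_{\sigma(k)}(\sigma)}\,dx .
\]
The product of the $n$ integrands is the constant
$\nu(\sigma)Z/w(\sigma)=\nu(\sigma)/\pi(\sigma)$, and $n!\,dx$ is a probability
measure on $C_\sigma$. H\"older's inequality therefore gives
$\prod_kh_k(\sigma)^{1/n}\ge(\nu(\sigma)/\pi(\sigma))^{1/n}$, which is the
first claim.

For the second claim, fix $0=\xi_0<\xi_1<\dots<\xi_{n-1}<\xi_n=1$. For
$s\in[\xi_{k-1},\xi_k]$, let $x^{\sigma,k}(s)\in\ord$ be the point at which the
elements $\sigma(1),\dots,\sigma(n)$ have the locations
\[
 \xi_1,\dots,\xi_{k-1},\ s,\ \xi_k,\dots,\xi_{n-1}.
\]
This point lies in $C_\sigma$ when $s$ is not an endpoint. Define three
functions on $\Omega$ by
\begin{gather*}
 I_k(\sigma)=\int_{\xi_{k-1}}^{\xi_k}
 \frac{b_{\sigma(k)}(x^{\sigma,k}(s))}{w_{\sigma(k)}(\sigma)}\,ds,\\
 V_k^-(\sigma)=U_k\big(\sigma,Y(x^{\sigma,k}(\xi_{k-1}))\big),\qquad
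 V_k^+(\sigma)=U_k\big(\sigma,Y(x^{\sigma,k}(\xi_k))\big).
\end{gather*}
As $s$ varies, only the coordinate $x_i$ with $i=\sigma(k)$ changes, so
$Y_{i+1},\dots,Y_n$ stay fixed. By part 1 of Lemma~\ref{lem:submartingale} and
part 3 of Lemma~\ref{lem:knothe},
\[
 I_k=V_k^+-V_k^- .
\]
Since $Y$ takes values in $K$, part 2 of Lemma~\ref{lem:submartingale} gives
$V_1^-\ge0$ and $V_n^+\le1$.

Suppose that $k<n$. At the point $x^{\sigma,k}(\xi_k)$, the elements
$\sigma(k)$ and $\sigma(k+1)$ are both located at $\xi_k$. Hence
$x^{\sigma,k}(\xi_k)=x^{\rho,k+1}(\xi_k)$ whenever $M_k(\sigma,\rho)>0$.
Applying part 3 of Lemma~\ref{lem:submartingale} to the image of this common
point under $Y$, we get $V_k^+\le M_kV_{k+1}^-$. The matrices $B_k$ are
stochastic and $B_kM_k=B_{k+1}$, so
\[
 \sum_{k=1}^nB_kI_k
 \le\sum_{k=1}^{n-1}\big(B_{k+1}V^-_{k+1}-B_kV^-_k\big)+1-B_nV^-_n
 =1-V_1^-\le1 .
\]
Finally, integrate over $(\xi_1,\dots,\xi_{n-1})$, which ranges over a simplex
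of volume $1/(n-1)!$. By Tonelli's theorem the integral of $I_k(\sigma)$ is
$h_k(\sigma)/n!$. It is finite because $U_k$ is bounded on $K$. We conclude
that $\sum_kB_kh_k\le n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
By continuity we may assume that $\nu$ is strictly positive. Put $f=\nu/\pi$
and $f'=(\nu\prob)/\pi$, and take $h_1,\dots,h_n$ from Lemma~\ref{lem:factor}.
Let the random triple $(k,\sigma,\rho)$ have distribution
$\frac1n\nu(\sigma)A_k(\sigma,\rho)$, so that it describes one step of $\mf$.
Then
\[
 \E\ln f(\sigma)=\KL{\nu}{\pi},\qquad
 \E\ln f'(\rho)=\KL{\nu\prob}{\pi},\qquad
 \E\ln h_k(\sigma)\ge\frac1n\KL{\nu}{\pi},
\]
the last because $k$ is independent of $\sigma$ and $\prod_kh_k\ge f$. By
Jensen's inequality and \eqref{eq:reverse},
\begin{align*}
 \KL{\nu\prob}{\pi}-\Big(1-\frac1n\Big)\KL{\nu}{\pi}
 &\le\E\ln\frac{f'(\rho)h_k(\sigma)}{f(\sigma)}\\
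 &\le\ln\Big(\frac1n\sum_{k,\sigma,\rho}
   \pi(\sigma)A_k(\sigma,\rho)f'(\rho)h_k(\sigma)\Big)\\
 &=\ln\Big(\sum_\rho(\nu\prob)(\rho)\,\frac1n\sum_k(B_kh_k)(\rho)\Big)\le0 .
 \qedhere
\end{align*}
\end{proof}

\begin{Remark}
The factor $1-1/n$ is optimal for every $n\ge2$. Take $\prec$ empty and all
$q_{i,j}=q$, let $\nu$ be concentrated on $(2,3,\dots,n,1)$, and let $q\to0$.
With probability $1-O(q)$, one step sorts this list if $k=n$ and leaves it
unchanged otherwise. Hence $\KL{\nu}{\pi}=(n-1)\ln(1/q)+O(1)$, while
$\KL{\nu\prob}{\pi}=(1-1/n)(n-1)\ln(1/q)+O(1)$.
\end{Remark}

\section{Bounding the Mixing Time of $\mf$}\label{sec:mixing}

The sorted list has relative entropy $\ln Z\le n\ln n$, so
Theorem~\ref{thm:entropy} is all we need from that start. Other lists can have
arbitrarily large relative entropy. In this section we show that they are not
significantly worse.

\begin{theorem}\label{thm:mixing}
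For every admissible instance with $n\ge3$, every $\sigma\in\Omega$ and every
$t\ge0$,
\[
 \|\prob^t(\sigma,\cdot)-\pi\|_{tv}\le ne^{-t/n}+\sqrt{t\,e^{-t/n}\ln n}.
\]
Consequently $\tau(\epsilon)\le n\ln n+2n\ln\ln n+Cn\ln(1/\epsilon)$ for all
$0<\epsilon\le1/2$, where $C$ is an absolute constant.
\end{theorem}

We will follow a prefix of the list that grows by one element whenever a sweep
enters it from behind. The new element may be far out of place. The next lemma
shows that, once the sweep is complete, it has added at most $\ln n$ to the
relative entropy.

For $S\subseteq[n]$, write $\Omega_S$, $Z_S$, $\pi_S$ and $\prob_S$ for the
objects of the instance restricted to $S$. Let $|S|=m$, and let $i\notin S$ be
such that no $j\in S$ has $i\prec j$. Let $Q_{S,i}$ be the stochastic matrix
from $\Omega_S$ to $\Omega_{S\cup\{i\}}$ that appends $i$ at the back and then
applies $M_m,\dots,M_1$.

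\begin{lemma}\label{lem:append}
For an admissible instance and every distribution $\nu$ on $\Omega_S$,
\[
 \KL{\nu Q_{S,i}}{\pi_{S\cup\{i\}}}\le\KL{\nu}{\pi_S}+\ln(m+1).
\]
\end{lemma}

\begin{proof}
Write $Q=Q_{S,i}$ and $S'=S\cup\{i\}$. By data processing,
$\KL{\nu Q}{\pi_SQ}\le\KL{\nu}{\pi_S}$. It is therefore enough to prove that
$\pi_SQ\le(m+1)\pi_{S'}$ pointwise.

Appending $i$ to a list $\alpha\in\Omega_S$ gives a list $\alpha i$ of weight
$\kappa\,w(\alpha)$, where $\kappa=\prod_{j\in S,\,j>i}q_{i,j}$. Applying
\eqref{eq:reverse} to the instance on $S'$, we get
\begin{equation}\label{eq:append}
 (\pi_SQ)(\rho)=\sum_{\alpha}\frac{w(\alpha i)}{\kappa Z_S}
 A_{m+1}(\alpha i,\rho)
 =\frac{w(\rho)}{\kappa Z_S}\sum_\alpha B_{m+1}(\rho,\alpha i).
\end{equation}
The last sum is the probability that the moves $M_1,\dots,M_m$, applied to
$\rho$, leave $i$ at the back. We claim that it is at most $\kappa$.

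Let $c_r$ be the element in position $r$ after $M_1,\dots,M_{r-1}$. The move
$M_r$ compares $c_r$ with $\rho(r+1)$. Either it swaps them and $c_{r+1}=c_r$,
or it does not and $c_{r+1}=\rho(r+1)>c_r$. So the event $c_{m+1}=i$ requires
$c_r\le i$ for every $r$. In particular $\rho(1)\le i$, and whenever
$\rho(r+1)=j>i$ the move $M_r$ must swap. Given the past and given $c_r\le i$,
that swap has probability at most $q_{c_r,j}\le q_{i,j}$, by \eqref{eq:adm}.
Multiplying over the elements $j>i$ of $S$ proves the claim.

By \eqref{eq:append}, we now have $\pi_SQ\le(Z_{S'}/Z_S)\,\pi_{S'}$. Deleting
$i$ from a list does not lower its weight, and each list in $\Omega_S$ arises
in this way from at most $m+1$ lists. Hence $Z_{S'}\le(m+1)Z_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Let $\sigma_t$ be the chain started at $\sigma$, and let $k_t$ be the position
chosen in the step from $\sigma_t$ to $\sigma_{t+1}$. Put $m_0=0$. Let
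$m_{t+1}=m_t+1$ if $k_t>m_t$, and $m_{t+1}=m_t$ otherwise. Then
\begin{equation}\label{eq:coupon}
 \E[n-m_t]=n(1-1/n)^t .
\end{equation}
Split $\sigma_t$ into its \emph{head} $\alpha_t$, consisting of the first $m_t$
entries, and its \emph{tail} $\beta_t$. Let $S_t$ be the set of elements in the
head. The tail determines both $m_t$ and $S_t$.

Consider one step, and write $m=m_t$ and $S=S_t$. With probability $m/n$ we
have $k_t\le m$. In that case the tail is unchanged and the head moves
according to $\prob_S$. Otherwise the moves $M_{k_t-1},\dots,M_{m+1}$ act on
the tail alone. The element $i$ that is then in position $m+1$ leaves the tail,
and the head moves according to $Q_{S,i}$. This matrix is defined, because $i$
follows all of $S$ in a list that extends $\prec$.

Given the whole past, the distribution of $\beta_{t+1}$ depends only on
$\beta_t$. So observing $\beta_{t+1}$ gives no new information about
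$\alpha_t$. Let $\nu_t$ be the conditional distribution of $\alpha_t$ given
$\beta_0,\dots,\beta_t$. It follows that $\nu_{t+1}=\nu_t\prob_S$ if the tail
is unchanged, and $\nu_{t+1}=\nu_tQ_{S,i}$ if the tail loses the element $i$.

Set $D_t=\KL{\nu_t}{\pi_{S_t}}$, which is zero when $m_t=0$. For $m\ge1$,
Theorem~\ref{thm:entropy} for the instance on $S$ and Lemma~\ref{lem:append}
give
\begin{align*}
 \E[D_{t+1}\mid\beta_0,\dots,\beta_t]
 &\le\frac mn\Big(1-\frac1m\Big)D_t+\Big(1-\frac mn\Big)(D_t+\ln n)\\
 &=\Big(1-\frac1n\Big)D_t+\Big(1-\frac mn\Big)\ln n .
\end{align*}
The final bound also holds for $m=0$. Taking expectations and using
\eqref{eq:coupon}, we obtain by induction
\[
 \E D_t\le t(1-1/n)^{t-1}\ln n\le2te^{-t/n}\ln n .
\]
When $m_t=n$ the head is the whole list. By convexity of the total variation
distance, Pinsker's inequality and Jensen's inequality,
\[
 \|\prob^t(\sigma,\cdot)-\pi\|_{tv}\le\Pr[m_t<n]+\sqrt{\E D_t/2}
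 \le ne^{-t/n}+\sqrt{te^{-t/n}\ln n}.
\]
If $t=n(\ln n+2\ln\ln n+c)$ with $c\ge0$, the right side is at most
$e^{-c}+\sqrt{(2+c)e^{-c}}$. This gives the bound on $\tau(\epsilon)$.
\end{proof}

\begin{Remark}
If all $q_{i,j}=1$ and $\prec$ is empty, then $\mf$ is the inverse of the
top-to-random shuffle. Its mixing time is $n\ln n+O(n)$ for each fixed
$\epsilon$~\cite{AD}. So for fixed $\epsilon\le1/2$, the supremum of
$\tau(\epsilon)$ over all admissible instances is $(1+o(1))\,n\ln n$.
\end{Remark}

\section{Sampling and Counting}\label{sec:algorithms}

We charge unit cost for looking up $q_{i,j}$, testing $i\prec j$, choosing a
random position, tossing a coin of given bias, and real arithmetic. In
Corollary~\ref{cor:counting}, arithmetic includes exponentials and logarithms.

\begin{theorem}\label{thm:sampling}
Let ${\bf P}$ be weakly monotone, let $\prec$ be any partial order consistent
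with $1,\dots,n$, and let $0<\epsilon\le1/2$. A biased permutation conditioned
to extend $\prec$ can be sampled to within total variation distance $\epsilon$
in time $O(n^2\log(n/\epsilon))$, using only adjacent transpositions. The
implied constant is absolute.
\end{theorem}

\begin{proof}
Pass to an admissible instance as in Section~\ref{sec:prelim}. The transitive
closure need not be computed, since a comparable pair that is adjacent in a
list of $\Omega$ is a covering pair, and so is one of the given relations.
Start $\mf$ at the sorted list. By Theorem~\ref{thm:entropy}, the relative
entropy after $t$ steps is at most $e^{-t/n}\,n\ln n$. By Pinsker's inequality,
$t=\lceil n\ln(\epsilon^{-2}n\ln n)\rceil$ steps suffice. Each step makes fewer
than $n$ Metropolis moves.
\end{proof}

\begin{Remark}
The bound is optimal up to its logarithm in two senses. First, at least half of
all permutations are at least $n(n-1)/4$ adjacent transpositions away from any
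fixed list, so $\Omega(n^2)$ such moves are needed even without bias. Second,
take any algorithm that has error at most $1/8$ and reads $\prec$ by testing
pairs. Without bias, the target distributions for the empty order and for the
single relation $i\prec j$ are at distance $1/2$. On the empty order the
algorithm must therefore test each pair with probability at least $1/4$, and it
makes at least $\frac14\binom n2$ tests in expectation. Neither argument
excludes a subquadratic algorithm that uses nonlocal moves and has oracle
access to a monotone ${\bf P}$ with no further constraints. We leave that
question open.
\end{Remark}

The same sampler estimates the normalizing constant. We use the following
theorem of Kolmogorov~\cite{kolmogorov}. Let $H$ map a finite set to $[1,N]$
with $N\ge2$, put $Z(\beta)=\sum_\sigma e^{-\beta H(\sigma)}$, and let
$R=\ln(Z(0)/Z(1))$. Then $Z(0)/Z(1)$ can be estimated within a factor
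$1+\epsilon$, with probability at least $3/4$, from an expected
$O(\epsilon^{-2}R\ln N)$ samples of the distributions $e^{-\beta H}/Z(\beta)$,
$\beta\in[0,1]$. The samples may have total variation error up to a small
constant times $\epsilon^2/(R\ln N)$.

\begin{corollary}\label{cor:counting}
For weakly monotone ${\bf P}$, the sum
$\sum_{\sigma\in S_n}\prod_{k<l}p_{\sigma(k),\sigma(l)}$ can be estimated
within a factor $1+\epsilon$, with probability at least $3/4$, in expected time
$O(n^3\epsilon^{-2}\log^3(n/\epsilon))$.
\end{corollary}

\begin{proof}
The sum equals $Z\prod_{i<j}p_{i,j}$. Replace each $q_{i,j}=p_{j,i}/p_{i,j}$ by
$\max(q_{i,j},\delta)$, where $\delta=\epsilon/(4\,n!)$. This preserves weak
monotonicity and changes $Z\ge1$ by at most $\epsilon/4$. Take $H=1-\ln w$ on
$S_n$. Then $Z(0)=n!$ and $Z(1)=Z/e$, so $R\le1+n\ln n$, and we may take
$N=1+n^2\ln(1/\delta)$. The distribution at $\beta$ has the weakly monotone
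odds $q_{i,j}^\beta$. By Theorem~\ref{thm:sampling}, each sample takes time
$O(n^2\log(n/\epsilon))$. Now apply Kolmogorov's theorem with accuracy
$\epsilon/4$.
\end{proof}

For example, the stationary list of the Move-Ahead-One rule with request
frequencies $s_1\ge\dots\ge s_n>0$ has the monotone odds $q_{i,j}=s_j/s_i$.
Theorem~\ref{thm:sampling} samples this list. Corollary~\ref{cor:counting}
estimates the permanent of the Vandermonde matrix $(s_i^{\,n-k})_{i,k}$, which
equals $Z\prod_is_i^{\,n-i}$.

\section{Constructing the Triangular Map}\label{sec:knothe}

It remains to supply the map used in Lemma~\ref{lem:factor}. The construction
is due to Knothe~\cite{knothe} and Rosenblatt~\cite{rosenblatt}. We give the
details because we evaluated the map on the boundaries of the simplices
$C_\sigma$, where a definition valid only almost everywhere would not be
enough.

\begin{lemma}\label{lem:knothe}
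Let $\ord,K\subset\R^n$ be compact convex sets with nonempty interiors. Let $g$
be a Borel probability density on $\ord$ that lies between two positive
constants. There are a map $Y:\ord\to K$ and positive Borel functions
$b_1,\dots,b_n$ on $\inte\ord$ with the following properties.
\begin{enumerate}
\item The coordinate $Y_i(x)$ depends only on $x_i,\dots,x_n$.
\item For $x\in\inte\ord$, we have $\prod_ib_i(x)=g(x)\vol K$.
\item Suppose that $x,x'\in\ord$ differ only in coordinate $i$, that
$x_i<x_i'$, and that the open segment between them lies in $\inte\ord$. Then
$Y_i(x')-Y_i(x)$ is the integral of $b_i$ along that segment.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x_{\ge i}=(x_i,\dots,x_n)$ and $x_{>i}=(x_{i+1},\dots,x_n)$. Let
$\ord_i$ and $K_i$ be the projections of $\ord$ and $K$ onto the coordinates
$i,\dots,n$. Let $g_i$ and $\gamma_i$ be the corresponding marginals of $g$ and
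of the uniform density on $K$. For $i=n+1$ the projections are a single point,
regarded as interior, and $g_{n+1}=\gamma_{n+1}=1$. The function $g_i$ is
bounded, and it is positive on $\inte\ord_i$. The function $\gamma_i$ is
positive on $\inte K_i$. It is log-concave by the Brunn--Minkowski inequality,
and hence continuous there.

We use the following elementary fact about convex sets. If
$v\in\inte\ord_{i+1}$, then the fiber $\{s:(s,v)\in\ord_i\}$ is a nondegenerate
compact interval, and $(s,v)\in\inte\ord_i$ exactly when $s$ is interior to it.
The same holds for $K$.

We define $Y_n,Y_{n-1},\dots,Y_1$ in turn. We maintain that $Y_{\ge i}$ is a
function of $x_{\ge i}$ that maps $\ord_i$ into $K_i$ and $\inte\ord_i$ into
$\inte K_i$. Fix $x_{>i}\in\ord_{i+1}$. Let $I$ be the fiber of $\ord_i$ over
$x_{>i}$, and let $J$ be the fiber of $K_i$ over $Y_{>i}$. If $x_{>i}$ is not
interior to $\ord_{i+1}$, set $Y_i=\min J$. Otherwise the conditional
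distribution functions
\[
 F(s)=\int_{\min I}^s\frac{g_i(r,x_{>i})}{g_{i+1}(x_{>i})}\,dr,\qquad
 G(s)=\int_{\min J}^s\frac{\gamma_i(r,Y_{>i})}{\gamma_{i+1}(Y_{>i})}\,dr
\]
are increasing homeomorphisms of $I$ and $J$ onto $[0,1]$, and we set
$Y_i=G^{-1}(F(x_i))$. Interior points of $I$ go to interior points of $J$, so
the induction continues. This proves part 1.

For $x\in\inte\ord$ define
\[
 b_i(x)=\frac{g_i(x_{\ge i})}{g_{i+1}(x_{>i})}\cdot
 \frac{\gamma_{i+1}(Y_{>i})}{\gamma_i(Y_{\ge i})}.
\]
These functions are positive and Borel. Their product telescopes to
$g_1(x)/\gamma_1(Y)=g(x)\vol K$, which is part 2.

In the setting of part 3, the point $x_{>i}$ is interior to $\ord_{i+1}$. The
function $F$ is Lipschitz and $G^{-1}$ is continuously differentiable on
$(0,1)$. So $G^{-1}\circ F$ is locally Lipschitz in the interior of $I$, with
derivative $b_i$ almost everywhere on the segment. It is also continuous on all
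of $I$. The formula in part 3 therefore holds on every compact piece of the
open segment, and it extends to the endpoints by monotone convergence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} D. Aldous and P. Diaconis. Shuffling cards and stopping times.
\emph{Amer. Math. Monthly} 93:333--348, 1986.

\bibitem{ALZ} F. Ascolani, H. Lavenant and G. Zanella. Entropy contraction of
the Gibbs sampler under log-concavity. arXiv:2410.00858, 2024.

\bibitem{AKS} A. Ayyer, S. Klee and A. Schilling. Combinatorial Markov chains
on linear extensions. \emph{J. Algebraic Combin.} 39:853--881, 2014.

\bibitem{AST} A. Ayyer, A. Schilling and N. M. Thi\'ery. Spectral gap for
random-to-random shuffling on linear extensions. \emph{Exp. Math.} 26:22--30,
2017.

\bibitem{BBHM} I. Benjamini, N. Berger, C. Hoffman and E. Mossel. Mixing times
of the biased card shuffling and the asymmetric exclusion process.
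\emph{Trans. Amer. Math. Soc.} 357:3013--3029, 2005.

\bibitem{BKW} E. P. Bernard, W. Krauth and D. B. Wilson. Event-chain Monte
Carlo algorithms for hard-sphere systems. \emph{Phys. Rev. E} 80:056704, 2009.

\bibitem{BMRS} P. Bhakta, S. Miracle, D. Randall and A. P. Streib. Mixing times
of self-organizing lists and biased permutations. arXiv:1204.3239, 2012.

\bibitem{BD} R. Bubley and M. Dyer. Faster random generation of linear
extensions. \emph{Discrete Math.} 201:81--88, 1999.

\bibitem{DR} P. Diaconis and A. Ram. Analysis of systematic scan Metropolis
algorithms using Iwahori--Hecke algebra techniques. \emph{Michigan Math. J.}
48:157--190, 2000.

\bibitem{DFK} M. Dyer, A. Frieze and R. Kannan. A random polynomial-time
algorithm for approximating the volume of convex bodies. \emph{J. ACM}
38:1--17, 1991.

\bibitem{fill} J. A. Fill. An interesting spectral gap problem. Manuscript,
2003.

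\bibitem{GLV} R. Gheissari, H. Lee and E. Vigoda. Mixing of general biased
adjacent transposition chains. arXiv:2511.02725, 2025.

\bibitem{GZ} G. R. W. Greaves and H. Zhu. Spectral gap of biased
adjacent-transposition chains. arXiv:2603.26303, 2026.

\bibitem{gromov} M. Gromov. Isoperimetric inequalities in Riemannian manifolds.
Appendix to V. D. Milman and G. Schechtman, \emph{Asymptotic Theory of Finite
Dimensional Normed Spaces}, Springer, 1986.

\bibitem{HW} S. Haddadan and P. Winkler. Mixing of permutations by biased
transposition. In \emph{Proc. STACS}, 2017.

\bibitem{JM} V. Jain and C. Mizgerd. Equality in Fill's spectral gap problem.
arXiv:2604.03937, 2026.

\bibitem{KK} A. Karzanov and L. Khachiyan. On the conductance of order Markov
chains. \emph{Order} 8:7--15, 1991.

\bibitem{knothe} H. Knothe. Contributions to the theory of convex bodies.
\emph{Michigan Math. J.} 4:39--52, 1957.

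\bibitem{kolmogorov} V. Kolmogorov. A faster approximation algorithm for the
Gibbs partition function. In \emph{Proc. COLT}, 2018.

\bibitem{MS} S. Miracle and A. P. Streib. Rapid mixing of $k$-class biased
permutations. arXiv:1708.05078, 2017.

\bibitem{MSS} S. Miracle, A. P. Streib and N. Streib. Iterated decomposition of
biased permutations via new bounds on the spectral gap of Markov chains.
arXiv:1910.05184, 2019.

\bibitem{rosenblatt} M. Rosenblatt. Remarks on a multivariate transformation.
\emph{Ann. Math. Statist.} 23:470--472, 1952.

\bibitem{stanley} R. P. Stanley. Two poset polytopes. \emph{Discrete Comput.
Geom.} 1:9--23, 1986.

\bibitem{wang} H. Wang. Optimal mixing of random-to-random shuffling on linear
extensions. arXiv:2611.19829, 2026.

\bibitem{wilson} D. B. Wilson. Mixing times of lozenge tiling and card
shuffling Markov chains. \emph{Ann. Appl. Probab.} 14:274--325, 2004.

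\end{thebibliography}
\end{document}
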